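# Three Messages Suffice for Second-Order Optimal Secret Key Agreement and Data Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract**—We present a three-message protocol that conveys a memoryless source $X^n$ to a terminal observing $Y^n$ with $-\log P(X^n|Y^n)+o(\sqrt n)$ bits, although neither terminal knows this quantity in advance. Earlier protocols with this property need a number of acknowledgment rounds that grows with $n$. As a consequence, three messages attain the optimal second-order term in secret key agreement from degraded sources and in data exchange, and $3r$ messages attain it in the simulation of any $r$-message protocol. For data exchange, we also determine the second-order term with two messages under a nondegeneracy condition. It is strictly worse, so three is the minimum.

## I. Introduction

Information reconciliation, in which Alice conveys her observation $X^n$ to Bob, who holds a correlated $Y^n$, is a basic step in secret key agreement, data exchange, and the compression of interactive protocols. This paper asks how many messages these tasks require if they are to be performed optimally up to second order.

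At first order, reconciliation takes a single message [1]. At second order, the relevant cost is the random variable $h(X^n|Y^n)=-\log P(X^n|Y^n)$. It fluctuates on the scale $\sqrt n$ and is in general known to neither terminal. A message of fixed length must cover an upper quantile of this cost, and it wastes order $\sqrt n$ bits on typical realizations.

The known remedy is incremental hashing: Alice sends a few more hash bits after each negative acknowledgment, until Bob can decode. This technique underlies the second-order optimal protocols for secret key agreement [2], data exchange [3], and protocol simulation [4]. To waste only $o(\sqrt n)$ bits, the increments must have size $o(\sqrt n)$, so the number of rounds is unbounded. Hayashi, Tyagi, and Watanabe [2] observed that the standard one-way constructions miss the optimal second-order key length, and raised the question of the role of interaction. To our knowledge, it has remained open whether any bounded number of messages is enough.

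The difficulty is that Bob appears to learn $h(X^n|Y^n)$ only by decoding, and by then the bits have been spent. We show that he can learn it earlier, at negligible cost.

*Contributions:* For every finite source and every $\theta\in(0,1)$, we construct a function $U$ of $X^n$ such that

$$h(U|Y^n)=\theta\,h(X^n|Y^n)+\text{constant}+o(\sqrt n)$$

in probability. If $\theta$ is small, $h(U|Y^n)$ is nearly deterministic, so a fixed-length message delivers $U$ with almost no waste. Yet Bob can compute $h(U|Y^n)$, and from it he obtains $h(X^n|Y^n)$ to within $o(\sqrt n)$. He then requests the right number of remaining bits in one short reply.

This gives three results, valid for all admissible error probabilities:

- Three messages attain the optimal second-order key length of [2].
- Three messages attain the optimal second-order cost of data exchange of [3]. Two messages fail, for example, for every dependent binary source with full support and nonuniform marginals.
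- $3r$ messages attain the optimal second-order cost of simulating an $r$-message protocol, found in [4].

*Prior Art:* The secret key capacity of degraded sources is due to Maurer [5] and to Ahlswede and Csiszár [6]. Incremental hashing appears in [7]–[9]. Its combination with Han's spectrum slicing [10], and the matching second-order converses that we use, are due to [2]–[4].

Protocols with few rounds are known at coarser precision. Kozachinskiy [11] uses four rounds on average and loses a constant factor in length. Padda and Touchette [12] nearly preserve the number of rounds of a simulated protocol at first order, by estimating the joint type from a sample. Estimating the noise level from a syndrome has also been studied for practical codes [13], [14]. Sampling is not accurate enough for our purpose: revealing a fraction $\gamma$ of the symbols leaves the other positions, and hence a fraction $1-\gamma$ of the variance, unobserved.

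Source splitting [15] divides the entropy of a source into prescribed parts on average. Our construction divides its fluctuations, realization by realization. The remaining tools are standard: random binning with threshold decoding [16], privacy amplification [17], and rejection sampling [18].

*Notation:* All sources have finite alphabets, and logarithms are to base 2. We write $h(A|B)=-\log P_{A|B}(A|B)$, $x^+=\max\{x,0\}$, and $|F|$ for the length of a bit string $F$. The Gaussian tail function is $Q(\cdot)$, and $N$ is a standard normal random variable. An *$e$-bit hash* is a uniformly random function into $\{0,1\}^e$, independent of everything else.

## II. System Model

Alice observes $X^n$ and Bob observes $Y^n$, where the pairs $(X_i,Y_i)$ are independent with a known law $P_{XY}$. We set $H=H(X|Y)$ and $\sigma^2=\mathrm{Var}[h(X|Y)]$.

The terminals take turns sending *messages* over a noiseless channel. Each message belongs to a prefix-free set determined by the earlier ones. The transcript is $F$, and the *length* of a protocol is the largest possible value of $|F|$. Private coins are allowed, and so are public coins except in key agreement. A superscript $(r)$ restricts a quantity to protocols with at most $r$ messages, and $(\infty)$ means no restriction.

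### A. Definition of the Three Tasks

*Secret key agreement:* An eavesdropper observes $F$ and $Z^n$, where the triples $(X_i,Y_i,Z_i)$ are i.i.d. and $X-Y-Z$ is a Markov chain. Following [2], a random variable $K$ is an $(\epsilon,\delta)$-key if two conditions hold:

- the terminals can compute estimates with $\mathbb P[K_{\rm A}=K_{\rm B}=K]\ge1-\epsilon$;
- $P_{KFZ^n}$ is within total variation distance $\delta$ of $P_{\rm unif}\times P_{FZ^n}$.

Let $b^{(r)}_{\epsilon,\delta}(n)$ be the largest key length in bits, and let $V_{\rm key}=\mathrm{Var}[h(X|Z)-h(X|Y)]$. For $\epsilon,\delta>0$ with $\epsilon+\delta<1$, it is shown in [2] that

$$b^{(\infty)}_{\epsilon,\delta}(n)=nI(X;Y|Z)-\sqrt{nV_{\rm key}}\,Q^{-1}(\epsilon+\delta)+O(\log n).\tag{1}$$

*Data exchange:* With probability at least $1-\epsilon$, both terminals must recover each other's observation. Let $\ell^{(r)}_\epsilon(n)$ be the smallest protocol length. Let $H_{\rm ex}$ and $V_{\rm ex}$ be the mean and variance of $h(X|Y)+h(Y|X)$. For $\epsilon\in(0,1)$, it is shown in [3] that

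$$\ell^{(\infty)}_\epsilon(n)=nH_{\rm ex}+\sqrt{nV_{\rm ex}}\,Q^{-1}(\epsilon)+o(\sqrt n).\tag{2}$$

*Protocol simulation:* Let $\pi$ be a private-coin protocol on $(X,Y)$ with $r$ alternating messages $M_1,\dots,M_r$ over finite alphabets. Let $\Pi$ be the transcript of $n$ independent copies. The terminals must output $\Pi_{\rm A}$ and $\Pi_{\rm B}$ such that the law of $(\Pi_{\rm A},\Pi_{\rm B},X^n,Y^n)$ is within total variation distance $\epsilon$ of that of $(\Pi,\Pi,X^n,Y^n)$. Let $d^{(s)}_\epsilon(n)$ be the smallest length of a simulation with at most $s$ messages.

Let $W_i$ consist of $M_1,\dots,M_{i-1}$ and the input of the sender of $M_i$. Define $W_i'$ in the same way for its receiver. The information complexity density of $\pi$ is

$$\mathrm{ic}=\sum_{i=1}^r\big(h(M_i|W_i')-h(M_i|W_i)\big).$$

Denote its mean by $\mathrm{IC}$ and its variance by $V_\pi$. For $\epsilon\in(0,1)$, it is shown in [4] that

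$$d^{(\infty)}_\epsilon(n)=n\,\mathrm{IC}+\sqrt{nV_\pi}\,Q^{-1}(\epsilon)+o(\sqrt n).\tag{3}$$

We assume throughout that the variances in (1)–(3) are positive.

## III. Main Results

We begin with the splitting property on which all our protocols rest.

**Lemma 1.** *Let $\sigma^2>0$, $\theta\in(0,1)$, and $\xi>0$. There exist an integer $m$ and a random map $\Phi$ from $\mathcal X^m$ to a finite set, independent of $(X^m,Y^m)$, such that $U=\Phi(X^m)$ satisfies*

$$\mathrm{Var}\big[h(U|Y^m,\Phi)-\theta\,h(X^m|Y^m)\big]\le\xi m.\tag{4}$$

*Proof:* See Appendix B. ∎

The map is a hierarchy of hashes on nested blocks. At each level, a block receives $z$ standard deviations fewer hash bits than it needs on average, where $z$ is large. Only a fraction $Q(z)$ of the blocks become decodable at that level.

These rare threshold crossings shrink the linear dependence of Bob's remaining uncertainty on $h(X^m|Y^m)$ by the factor $1-Q(z)$. They add noise of relative variance only $O(Q(z)/z^2)$. After order $1/Q(z)$ levels, the dependence has shrunk by a constant factor, while the accumulated noise is $O(1/z^2)$.

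Our central result turns Lemma 1 into a reconciliation protocol.

**Theorem 1.** *For every $P_{XY}$ and $\eta\in(0,1)$, there is an integer $J$ such that, for all large $n$, a deterministic protocol of the following form exists.*

1. *Alice sends a string $S$ of fixed length $O(n)$.*
2. *Bob replies with an index $j$ that takes at most $J$ values.*
3. *Alice sends a string $T$ whose length is $O(n)$ and is determined by $j$.*

*With probability at least $1-\eta$, Bob recovers $X^n$ and the transcript $F=(S,j,T)$ satisfies*

$$|F|\le h(X^n|Y^n)+\eta\sqrt n.\tag{5}$$

*Proof:* See Appendix C. ∎

Since $J$ does not depend on $n$, the reply can be made to grow arbitrarily slowly when $\eta$ tends to zero with $n$. This applies in particular to the key agreement protocol behind the next theorem.

**Theorem 2.** *If $X-Y-Z$, $\epsilon,\delta>0$, and $\epsilon+\delta<1$, then*

$$b^{(3)}_{\epsilon,\delta}(n)=nI(X;Y|Z)-\sqrt{nV_{\rm key}}\,Q^{-1}(\epsilon+\delta)+o(\sqrt n).$$

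*Proof:* See Appendix D. ∎

For data exchange, we can also evaluate what two messages achieve. Let $\Sigma_{\rm A}$ be the conditional covariance matrix of $(h(X|Y),h(Y|X))$ given $X$, averaged over $X$. Let $v_{\rm A}$ be the variance of $\mathbb E[h(X|Y)+h(Y|X)\mid X]$. For $(N_1,N_2)\sim\mathcal N(0,\Sigma_{\rm A})$, define

$$\psi_{\rm A}(u)=\max_{s\in\mathbb R}\mathbb P[N_1\le s,\ N_2\le u-s],\qquad \Psi_{\rm A}(c)=\mathbb E\big[\psi_{\rm A}(c-\sqrt{v_{\rm A}}\,N)\big].$$

When $\Sigma_{\rm A}$ is nonsingular, there is a unique $c_{\rm A}$ with $\Psi_{\rm A}(c_{\rm A})=1-\epsilon$. Define $\Sigma_{\rm B}$ and $c_{\rm B}$ by exchanging $X$ and $Y$.

**Theorem 3.** *For every $\epsilon\in(0,1)$,*

$$\ell^{(3)}_\epsilon(n)=nH_{\rm ex}+\sqrt{nV_{\rm ex}}\,Q^{-1}(\epsilon)+o(\sqrt n).\tag{6}$$

*If $\Sigma_{\rm A}$ and $\Sigma_{\rm B}$ are nonsingular, then*

$$\ell^{(2)}_\epsilon(n)=nH_{\rm ex}+\min\{c_{\rm A},c_{\rm B}\}\sqrt n+o(\sqrt n),\tag{7}$$

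*and $\min\{c_{\rm A},c_{\rm B}\}>\sqrt{V_{\rm ex}}\,Q^{-1}(\epsilon)$.*

*Proof:* See Appendix E. ∎

The protocols covered by (7) may let the second message depend on the first, and may use variable lengths. They therefore include the noninteractive protocols shown to be suboptimal in [3].

**Theorem 4.** *For every $r$-message protocol $\pi$ and every $\epsilon\in(0,1)$,*

$$d^{(3r)}_\epsilon(n)=n\,\mathrm{IC}+\sqrt{nV_\pi}\,Q^{-1}(\epsilon)+o(\sqrt n).$$

*Proof:* See Appendix F. ∎

## IV. Numerical Results

### A. Key Agreement from a Binary Cascade

We use the source considered in [2]. Here $Z$ is a uniform bit, $Y$ is $Z$ flipped with probability $1/4$, and $X$ is $Y$ flipped with probability $1/8$. Then $I(X;Y|Z)=0.352$ bits and $\sqrt{V_{\rm key}}=0.889$.

The standard deviations of $h(X|Y)$ and $h(X|Z)$ are $0.928$ and $0.527$. A fixed-length hash followed by privacy amplification therefore has second-order coefficient $0.928\,Q^{-1}(\epsilon)+0.527\,Q^{-1}(\delta)$. The table compares the coefficients of $-\sqrt n$ in the key length.

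| $\epsilon=\delta$ | Fixed-length hash | Three messages (optimal) |
|---|---|---|
| $10^{-2}$ | 3.39 | 1.83 |
| $10^{-3}$ | 4.50 | 2.56 |
| $10^{-6}$ | 6.92 | 4.10 |

These values are asymptotic, and our construction approaches them slowly. For $\theta\approx1/2$, the recursion in Appendix B gives Bob an estimate of $h(X^n|Y^n)$ with mean-square error $0.18\,\sigma^2n$ using 30 levels ($z=2$). With 513 levels ($z=3$), the error is $0.11\,\sigma^2n$.

### B. Data Exchange for Binary Sources

Let $X$ and $Y$ be dependent bits whose joint law has full support. Set

$$\lambda_x=\log\frac{P_{XY}(x,0)}{P_{XY}(x,1)},\qquad \nu=\log\frac{P_Y(1)}{P_Y(0)}.$$

Given $X=x$, the two values of $(h(X|Y),h(Y|X))$ differ by the vector $(\lambda_x+\nu,\lambda_x)$. The determinant of these two vectors is $\nu(\lambda_1-\lambda_0)$, and $\lambda_0\ne\lambda_1$ by dependence. Hence $\Sigma_{\rm A}$ is nonsingular exactly when $Y$ is nonuniform. Likewise, $\Sigma_{\rm B}$ is nonsingular exactly when $X$ is nonuniform.

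If instead $Y$ is uniform, then $h(X^n|Y^n)-h(Y^n|X^n)=h(X^n)-n$ is known to Alice. The choice $\ell=(L+h(X^n)-n)/2$ in (11) below then shows that two messages attain (2). The case of uniform $X$ is symmetric. So these sources need exactly three messages when both marginals are nonuniform, and two otherwise.

## V. Conclusion

We have shown that a receiver can measure the conditional entropy density of a source to within $o(\sqrt n)$ before it can decode, while wasting only $o(\sqrt n)$ bits. A single short reply can therefore replace the unbounded sequence of acknowledgments used in earlier second-order optimal protocols.

Our results have three limitations. First, we have proved that three messages are necessary only for data exchange, and we do not determine whether fewer suffice for key agreement. Second, our remainder is $o(\sqrt n)$, whereas unrestricted interaction gives $O(\log n)$ in (1). Third, the construction uses random hashing on very long blocks and is not computationally efficient.

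## Appendix A: Properties of Random Hashing

**Lemma 2.** *Let $A$ and $B$ be finite random variables, let $G$ be an $e$-bit hash on the alphabet of $A$, and let $t\ge0$.*

*(a) If $F$ takes values in a prefix-free set, then $\mathbb P[h(F|B)>|F|+t]\le2^{-t}$.*

*(b) Let $\mathcal L=\{a:-\log P_{A|B}(a|B)\le e-t\}$. With probability at least $1-2^{-t}$, no $a\in\mathcal L\setminus\{A\}$ has $G(a)=G(A)$.*

*(c) We have $h(A|B,G,G(A))=(h(A|B)-e)^++D$, where $\mathbb E[D^2]$ is bounded by an absolute constant.*

*(d) Averaged over $G$, the total variation distance between $P_{G(A)B}$ and $P_{\rm unif}\times P_B$ is at most $\mathbb P[h(A|B)<e+t]+2^{-t/2}$.*

*Proof:* Part (a) follows from Kraft's inequality. Part (b) follows from $|\mathcal L|\le2^{e-t}$ and the union bound.

For (c), the chain rule gives

$$D=\min\{h(A|B),e\}-h(G(A)|B,G).$$

The last term is at most $h(A|B)$. By (a), it is also at most $e+t$ except with probability $2^{-t}$. So $\mathbb P[D<-t]\le2^{-t}$.

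In the other direction, the conditional probability of the bin containing $A$ is $2^{-h(A|B)}+p$, where

$$p=\sum_{a\ne A}P_{A|B}(a|B)\,\mathbb 1\{G(a)=G(A)\}.$$

Since $\mathbb E[p\,|A,B]\le2^{-e}$, Markov's inequality gives $p\le2^{t-e}$ except with probability $2^{-t}$. Hence $\mathbb P[D>t+1]\le2^{-t}$. The two tail bounds hold for all $t\ge0$, which proves (c).

Part (d) is the leftover hash lemma. The part of $P_{AB}$ on which $h(A|B)<e+t$ contributes at most its mass. By the Cauchy–Schwarz inequality and the pairwise independence of hash values, the rest contributes at most $\frac12\sqrt{2^e2^{-e-t}}$. ∎

To *decode with margin $t$* means to output the unique element of $\mathcal L$ that has the received hash value. Outside the collision event in (b), this succeeds whenever $h(A|B)\le e-t$.

## Appendix B: Proof of Lemma 1

For a block length $m$ and a random map $\Phi$, put

$$\Lambda=h(X^m|Y^m),\qquad R=h(X^m|Y^m,\Phi,U)=\Lambda-h(U|Y^m,\Phi),$$

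and

$$\alpha=\frac{\mathrm{Cov}(\Lambda,R)}{m\sigma^2},\qquad\beta=\frac{\mathrm{Var}[R]}{m\sigma^2}.$$

Let $\mathcal A$ be the closure of the set of all pairs $(\alpha,\beta)$ obtained in this way. A constant map shows that $(1,1)\in\mathcal A$.

*One level.* Fix $z>0$, and write $q=Q(z)$ and $v=\mathrm{Var}[(N+z)^+]$. We claim that

$$(\alpha,\beta)\in\mathcal A\ \Longrightarrow\ \big((1-q)\alpha,\ v\beta\big)\in\mathcal A.\tag{8}$$

By continuity, we may assume that $(\alpha,\beta)$ is realized by some $(m,\Phi)$. If $\beta=0$, then $\alpha=0$ and there is nothing to prove. Otherwise $R\ge0$ is nonconstant, so $\mathbb E[R]>0$.

Apply independent copies of $\Phi$ to $a$ consecutive blocks. Let $\Lambda_a$ and $R_a$ be the sums of the $a$ copies of $\Lambda$ and $R$. By independence, $R_a=h(X^{am}|B)$, where $B$ consists of $Y^{am}$, the $a$ maps, and their outputs.

Form a new map by appending to these outputs a hash of $X^{am}$ with

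$$e_a=\Big\lfloor a\,\mathbb E[R]-z\sqrt{a\,\mathrm{Var}[R]}\Big\rfloor$$

bits. This number is nonnegative for large $a$. By Lemma 2(c), the new map has residual

$$R'=(R_a-e_a)^++D,$$

with $\mathbb E[D^2]$ bounded uniformly in $a$.

As $a\to\infty$, the central limit theorem gives

$$\frac{(\Lambda_a-\mathbb E[\Lambda_a],\ R_a-e_a)}{\sqrt{am\sigma^2}}\ \longrightarrow\ \big(N_0,\ \sqrt\beta\,(N+z)\big)$$

in distribution. Here $N_0$ and $N$ are jointly Gaussian and standard, with correlation $\alpha/\sqrt\beta$. The summands are bounded, so the normalized sums have bounded fourth moments. Second moments therefore converge, also after taking positive parts. Moreover, $D/\sqrt a\to0$ in mean square.

It follows that

$$\frac{\mathrm{Var}[R']}{am\sigma^2}\to v\beta,\qquad\frac{\mathrm{Cov}(\Lambda_a,R')}{am\sigma^2}\to\alpha\,\mathrm{Cov}\big(N,(N+z)^+\big)=(1-q)\alpha.$$

The last equality is Gaussian integration by parts. This proves (8).

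*Bounds on $v$.* The Cauchy–Schwarz inequality gives $v\ge(1-q)^2$. For an upper bound, write $(N+z)^+=N+z+(-N-z)^+$. Since $\mathrm{Cov}(N,(-N-z)^+)=-q$,

$$v=1-2q+\mathrm{Var}[(N-z)^+].$$

The inequality $Q(z+u)\le e^{-zu}Q(z)$, valid for $u\ge0$, yields

$$\mathbb E\big[((N-z)^+)^2\big]=\int_0^\infty2u\,Q(z+u)\,du\le\frac{2q}{z^2}.$$

Using $q<1/2$, we obtain

$$(1-q)^2\le v\le(1-q)^2\Big(1+\frac{8q}{z^2}\Big).\tag{9}$$

*Many levels.* Let $\lambda=-\ln(1-\theta)$ and $k=\lfloor\lambda/q\rfloor$. Applying (8) $k$ times to $(1,1)$ shows that $\big((1-q)^k,v^k\big)\in\mathcal A$. By (9),

$$(1-q)^{2k}\le v^k\le(1-q)^{2k}e^{8\lambda/z^2}.$$

As $z\to\infty$, we have $(1-q)^k\to1-\theta$. Since $\mathcal A$ is closed, it contains $\big(1-\theta,(1-\theta)^2\big)$.

Finally, the random variable in (4) equals $(1-\theta)\Lambda-R$. Its variance is

$$m\sigma^2\big[(1-\theta)^2-2(1-\theta)\alpha+\beta\big].$$

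The bracket vanishes at $\big(1-\theta,(1-\theta)^2\big)$. Any realized pair close enough to this point therefore satisfies (4). ∎

## Appendix C: Proof of Theorem 1

If $\sigma^2=0$, then $h(X^n|Y^n)=nH$, and a single hash of $\lceil nH+n^{1/4}\rceil$ bits suffices by Lemma 2(b). Assume $\sigma^2>0$, and set

$$\kappa=\frac\eta8,\qquad\theta=\min\Big\{\frac12,\frac{\kappa^{3/2}}{2\sigma}\Big\},\qquad\xi=\theta^2\kappa^3,\qquad\Delta=\kappa\sqrt n.$$

Take $(m,\Phi)$ from Lemma 1. We may assume that $m$ divides $n$, because Alice can include the leftover symbols in $S$ at a cost of $O(1)$ bits. For now, treat all random maps and hashes as public coins.

*The estimate.* Apply independent copies of $\Phi$ to the $n/m$ blocks. Let $U$ collect the outputs, and let $B$ consist of $Y^n$ and the maps. Define

$$\Lambda=h(X^n|Y^n),\qquad\Gamma=h(U|B),\qquad\mu=\mathbb E[\Gamma],\qquad\widehat\Lambda=nH+\frac{\Gamma-\mu}{\theta}.$$

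Both $\Lambda$ and $\Gamma$ are sums over independent blocks, so (4) gives

$$\mathbb E\big[(\widehat\Lambda-\Lambda)^2\big]\le\frac{\xi n}{\theta^2}=\kappa^3n,\qquad\mathrm{Var}[\Gamma]\le(\theta\sigma+\sqrt\xi)^2n\le\kappa^3n.$$

By Chebyshev's inequality, the event

$$\mathcal E=\big\{|\widehat\Lambda-\Lambda|\le\Delta,\ |\Gamma-\mu|\le\Delta\big\}$$

has probability at least $1-2\kappa$.

*The protocol.*

1. Alice sends a hash $S$ of $U$ with $\lceil\mu+2\Delta\rceil$ bits. Bob decodes $U$ from $(S,B)$ with margin $\Delta$.
2. Bob computes $\Gamma$ from $(U,B)$ and replies with $j=\lceil(\Gamma-\mu)/(\theta\Delta)\rceil$. If decoding failed or $|j|>\lceil1/\theta\rceil$, he sends $j=0$ instead. Thus $J=2\lceil1/\theta\rceil+1$.
3. Alice sends a hash $T$ of $X^n$ with $\ell_j=\lceil nH+j\Delta-\mu+3\Delta\rceil^+$ bits, using a separate hash for each $j$. Bob decodes $X^n$ from $(T,B,U)$ with margin $\Delta$.

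*Analysis.* By Lemma 2(b), a collision occurs for one of the $J+1$ hashes with probability at most $(J+1)2^{-\Delta}$. Suppose that no collision occurs and that $\mathcal E$ holds.

Since $\Gamma\le\mu+\Delta$, Bob recovers $U$. Since $|\Gamma-\mu|\le\Delta$, the index $j$ is in range. It satisfies $\widehat\Lambda\le nH+j\Delta\le\widehat\Lambda+\Delta$, and hence

$$\Lambda-\Delta\le nH+j\Delta\le\Lambda+2\Delta.\tag{10}$$

The first inequality in (10) gives

$$0\le h(X^n|B,U)=\Lambda-\Gamma\le nH+j\Delta-\mu+2\Delta\le\ell_j-\Delta.$$

So Bob recovers $X^n$, and the positive part in the definition of $\ell_j$ is inactive. The second inequality in (10) then gives

$$|F|\le nH+j\Delta+5\Delta+O(1)\le\Lambda+7\Delta+O(1).$$

This implies (5) for large $n$.

The total failure probability is at most $2\kappa+(J+1)2^{-\Delta}$, which is below $\eta$ for large $n$. Some realization of the maps and hashes does at least as well as the average. Fixing it makes the protocol deterministic. ∎

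## Appendix D: Proof of Theorem 2

The upper bound follows from (1). For the lower bound, fix $0<\eta<\epsilon/3$, put $t=n^{1/4}$, and run the protocol of Theorem 1.

By the chain rule,

$$h(X^n|Z^n,F)\ge h(X^n|Z^n)-h(F|Z^n).$$

Lemma 2(a) and (5) then show that, except with probability $\eta+2^{-t}$,

$$h(X^n|Z^n,F)\ge h(X^n|Z^n)-h(X^n|Y^n)-\eta\sqrt n-t.$$

By the Markov condition, $h(X^n|Z^n)-h(X^n|Y^n)$ is an i.i.d. sum with mean $nI(X;Y|Z)$. Its variance is $nV_{\rm key}$. Set

$$b=\Big\lfloor nI(X;Y|Z)-\sqrt{nV_{\rm key}}\,Q^{-1}(\epsilon+\delta-3\eta)-2\eta\sqrt n\Big\rfloor.$$

The central limit theorem gives

$$\mathbb P\big[h(X^n|Z^n,F)<b+t\big]\le\epsilon+\delta-2\eta+o(1).$$

By Lemma 2(d), for large $n$ there is a fixed function $g$ with $b$ output bits such that the law of $(g(X^n),F,Z^n)$ is within distance $\epsilon+\delta-\eta$ of $P_{\rm unif}\times P_{FZ^n}$. Alice outputs $g(X^n)$, and Bob applies $g$ to his estimate of $X^n$. No further message is needed, and $g(X^n)$ is an $(\eta,\epsilon+\delta-\eta)$-key.

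By [2, Prop. 2], a protocol that generates an $(\eta,\delta')$-key also generates, with the same communication, an $(\epsilon,\delta)$-key of the same length whenever $\epsilon\ge\eta$ and $\epsilon+\delta\ge\eta+\delta'$. Hence $b^{(3)}_{\epsilon,\delta}(n)\ge b$. Since $\eta$ is arbitrarily small, the theorem follows. ∎

## Appendix E: Proof of Theorem 3

Write $\Lambda_1=h(X^n|Y^n)$, $\Lambda_2=h(Y^n|X^n)$, and $t=n^{1/4}$.

*Three messages.* The lower bound in (6) follows from (2). For the upper bound, fix $0<\eta<\epsilon/2$ and a budget $L$, and run the protocol of Theorem 1.

The length $|F|$ is determined by $j$, so Bob knows it when he replies. He appends to his reply a hash of $Y^n$ with $(L-|F|)^+$ bits, which Alice decodes with margin $t$. The protocol is cut off after $L$ bits.

By (5) and Lemma 2(b), the error probability is at most

$$\eta+\mathbb P\big[\Lambda_1+\Lambda_2>L-\eta\sqrt n-t\big]+J2^{-t}.$$

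Choose $L=\lceil nH_{\rm ex}+\sqrt{nV_{\rm ex}}\,Q^{-1}(\epsilon-2\eta)+2\eta\sqrt n\rceil$. By the central limit theorem, the bound is at most $\epsilon$ for large $n$. Letting $\eta\to0$ proves (6).

*Two messages: converse.* Define

$$p_{\rm A}(L)=\mathbb E\Big[\max_{\ell\in\mathbb R}\mathbb P\big[\Lambda_1\le\ell,\ \Lambda_2\le L-\ell\ \big|\ X^n\big]\Big].\tag{11}$$

Consider a two-message protocol of length $L$. By averaging, we may fix all coins. Suppose that Alice speaks first and that her message has length $\ell(X^n)$.

Bob's estimate is a function of $Y^n$ and this message. For each value of $Y^n$, each message thus accounts for at most one correctly decoded sequence. By Kraft's inequality, the probability that Bob is correct while $\Lambda_1>\ell(X^n)+t$ is at most $2^{-t}$.

Given $X^n$, Bob's message takes at most $2^{L-\ell(X^n)}$ values. The probability that Alice is correct while $\Lambda_2>L-\ell(X^n)+t$ is therefore also at most $2^{-t}$. So the protocol succeeds with probability at most $p_{\rm A}(L+2t)+2^{1-t}$.

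*Two messages: achievability.* Let $L=\Theta(n)$. Alice finds a maximizer $\ell^*\in[0,L-3t]$ in (11) for the budget $L-3t$. She announces $\lceil\ell^*+t\rceil$ with $O(\log n)$ bits and sends a hash of $X^n$ of that length.

Bob spends the rest of the budget on a hash of $Y^n$. For large $n$, this hash has at least $(L-3t-\ell^*)+t$ bits. Both terminals decode with margin $t$. By Lemma 2(b) and a union bound over the $O(n)$ possible lengths, the success probability is at least $p_{\rm A}(L-3t)-o(1)$.

*The limit of $p_{\rm A}$.* Assume that $\Sigma_{\rm A}$ is nonsingular. Given $X^n$, the vector $(\Lambda_1,\Lambda_2)$ is a sum of independent bounded vectors. Let $(\mu_1,\mu_2)$ be its conditional mean.

The type of $X^n$ converges to $P_X$ almost surely. Hence the conditional law of $(\Lambda_1-\mu_1,\Lambda_2-\mu_2)/\sqrt n$ converges to $\mathcal N(0,\Sigma_{\rm A})$. The limit is continuous, so the distribution functions converge uniformly. The maximum in (11) therefore equals

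$$\psi_{\rm A}\big((L-\mu_1-\mu_2)/\sqrt n\big)+o(1).$$

Furthermore, $(\mu_1+\mu_2-nH_{\rm ex})/\sqrt n$ converges in distribution to $\sqrt{v_{\rm A}}\,N$, and $\psi_{\rm A}$ is bounded and continuous. It follows that

$$p_{\rm A}\big(nH_{\rm ex}+c\sqrt n+o(\sqrt n)\big)\to\Psi_{\rm A}(c).$$

The pair $(N_1,N_2)$ has a positive density on $\mathbb R^2$. So the maximum defining $\psi_{\rm A}$ is attained, and $\psi_{\rm A}$ and $\Psi_{\rm A}$ increase continuously and strictly from 0 to 1. This determines $c_{\rm A}$. The same argument with Bob speaking first gives $c_{\rm B}$, and (7) follows.

*The strict gap.* The quadrant $\{N_1\le s,\ N_2\le u-s\}$ lies in the half-plane $\{N_1+N_2\le u\}$ and misses a part of it that has positive probability. Hence $\psi_{\rm A}(u)<\mathbb P[N_1+N_2\le u]$ for every $u$.

By the law of total variance, $\mathrm{Var}[N_1+N_2]+v_{\rm A}=V_{\rm ex}$. Averaging over $N$ gives

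$$\Psi_{\rm A}(c)<1-Q\big(c/\sqrt{V_{\rm ex}}\big).$$

Thus $c_{\rm A}>\sqrt{V_{\rm ex}}\,Q^{-1}(\epsilon)$, and the same holds for $c_{\rm B}$. ∎

## Appendix F: Proof of Theorem 4

The lower bound follows from (3). For the upper bound, we simulate one message of $\pi$ at a time, as in [4], [9].

*Conveying a sample.* Suppose that the sender must draw $A\in\{0,1\}^\ell$, with $\ell=O(n)$, from a law $P$ that only she knows, and make $A$ known to the receiver. We use a variant of rejection sampling [18].

Let $\mathcal S_u=\{a:\lceil-\log P(a)\rceil=u\}$. The sender draws $u$ with probability $P(\mathcal S_u)$. She then scans a public sequence of independent uniform strings and accepts a string $a$ with probability

$$2^{u-1}P(a)\,\mathbb 1\{a\in\mathcal S_u\}\le1.$$

The first accepted string $A$ has law $P$. She sends its index $\iota$ using a prefix-free code of length $\log\iota+O(\log(2+\log\iota))$.

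Given $u$, the index has mean $2^{\ell+1-u}/P(\mathcal S_u)$. By Lemma 2(a), $u\le\ell+\log n+1$ except with probability $1/n$. The values of $u$ in this range with $P(\mathcal S_u)<n^{-2}$ have total probability $O(1/n)$. By Markov's inequality, $\iota\le n^32^{\ell+1-u}$ with probability $1-O(1/n)$. On this event, the cost is at most

$$\ell+\log P(A)+O(\log n)\quad\text{bits}.\tag{12}$$

*One message of $\pi$.* Write $M$, $W$, and $W'$ for the length-$n$ vectors of $M_i$, $W_i$, and $W_i'$. They form the Markov chain $M-W-W'$. Consider the experiment in which the sender draws $M$ given $W$ and conveys it by Theorem 1, with side information $W'$ and transcript $F=(S,j,T)$.

Each component of $F$ is a function of the earlier components and of either $M$ or $W'$. So $M$ and $W'$ remain conditionally independent given $W$ and any initial part of $F$. We therefore obtain the same joint law by proceeding in the following order:

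1. The sender draws $S$ given $W$.
2. The receiver computes $j$.
3. The sender draws $T$ given $(W,S,j)$.
4. The sender draws $M$ given $(W,F)$.

Convey $S$ and $T$ by the sampler above. By (12), with probability $1-o(1)$ the three messages cost at most

$$|F|-h(S|W)-h(T|W,S,j)+O(\log n)$$

bits. The chain rule and the conditional independence give

$$h(M|W)=h(S|W)+h(T|W,S,j)+h(M|W,W',F).$$

The receiver's estimate is a function of $(W',F)$. The probability that it is correct while the last term exceeds $n^{1/4}$ is thus at most $2^{-n^{1/4}}$.

Combining these facts with (5) shows that, for large $n$ and with probability at least $1-2\eta$, the receiver recovers $M$ and the cost is at most

$$h(M|W')-h(M|W)+2\eta\sqrt n.\tag{13}$$

*All $r$ messages.* Perform this step for $i=1,\dots,r$ with fresh coins. This takes $3r$ messages. Cut the protocol off after $L$ bits.

Couple the execution with an ideal one that is never cut off and in which both terminals always continue with the sender's version of $M$. The ideal execution produces exactly the joint law of $(\Pi,X^n,Y^n)$. The two executions agree until the first decoding error or the cutoff.

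Let $\mathrm{ic}_n$ be the sum of the $n$ independent copies of $\mathrm{ic}$ in the ideal execution. Summing (13) over $i$, both terminals output $\Pi$ except with probability at most

$$2r\eta+\mathbb P\big[\mathrm{ic}_n+2r\eta\sqrt n>L\big].$$

This also bounds the total variation distance. For $3r\eta<\epsilon$, choose

$$L=\Big\lceil n\,\mathrm{IC}+\sqrt{nV_\pi}\,Q^{-1}(\epsilon-3r\eta)+2r\eta\sqrt n\Big\rceil.$$

By the central limit theorem, the bound is at most $\epsilon$ for large $n$. Letting $\eta\to0$ completes the proof. ∎
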